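\documentclass[abstract,headings=normal]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\ba}{{\bar a}}
\newcommand{\bb}{{\bar b}}
\newcommand{\bc}{{\bar c}}
\newcommand{\bm}{{\bar m}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Which three-point 2-forms have consistent corner equations?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boll, Petrera and Suris proposed consistency of corner equations as the notion of integrability for discrete variational systems. They proved it for the three-point 2-forms attached to the ABS list and asked for a classification. We solve this problem locally, on an elementary cube, for three-point 2-forms with arbitrary smooth or holomorphic legs. Consistent systems of corner equations are in one-to-one correspondence with 3D consistent six-tuples of quad-equations with the tetrahedron property, where neither algebraicity nor symmetry is assumed. If any four of the six fields involved can be prescribed freely, then both are algebraic in suitable coordinates: the mixed derivatives of the legs are reciprocals of biquadratic polynomials, and the quad-equations are multi-affine. Under this condition, multi-affinity can therefore be dropped from the hypotheses of the classification of quad-equations with the tetrahedron property. The remaining consistent systems form one explicit family with two arbitrary functions of one variable.
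\end{abstract}

\section{Introduction}

Multi-dimensional consistency \cite{BS02,N} is a notion of integrability strong enough to permit classification. Adler, Bobenko and Suris listed the 3D consistent quad-equations which are multi-affine, have the symmetries of the square and possess the tetrahedron property \cite{ABS03}. The symmetry assumption was later removed, in \cite{ABS09} for equations with non-degenerate biquadratics and by Boll \cite{Boll} for the other systems with the tetrahedron property.

The variational side of this theory began with Lobb and Nijhoff \cite{LN09}, who attached to ABS equations Lagrangian 2-forms that are closed on solutions; see \cite{BS10,BoS} for the whole list and for asymmetric systems. Boll, Petrera and Suris \cite{BPS14} reduced the Euler-Lagrange equations of a 2-form on all quad-surfaces to the \emph{corner equations} on one cube, and defined integrability as consistency of these. Their main theorem states that the corner equations of the ABS 2-forms are consistent, and that these 2-forms are closed on their solutions. They singled out the classification of consistent corner equations, within a given ansatz, as an open problem. The later work closest to ours is the following.
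\begin{itemize}
\item In \cite{BPS16}, consistency in the ABS cases was derived from a pair of multi-affine octahedron relations.
\item Lobb and Nijhoff \cite{LN18} wrote corner equations as quad-equations with an additional term, which acts as an integration constant.
\item Richardson and Vermeeren \cite{RV} found 2-forms whose corner equations are the ABS equations themselves, and clarified the role of branch cuts in the closure relation.
\item Bobenko and Suris \cite{BS15} studied quadratic 2-forms, whose corner equations are linear.
\end{itemize}
To our knowledge, no classification without an ansatz for the leg functions has been available.

Here we give one for the three-point 2-forms of \cite{BPS14}. We extend the consistency theorem of that paper from the ABS list to all smooth or holomorphic 3D consistent systems with the tetrahedron property, and we prove the converse (Theorem \ref{th:corr}). We then show that consistency forces these systems to be multi-affine in suitable coordinates (Theorem \ref{th:affine}), apart from one explicit family (Theorem \ref{th:exc}). This reduces the problem to the lists of \cite{ABS09,Boll}.

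Section \ref{sect:motiv} formulates the two questions that we answer, and Section \ref{sect:oct} contains the definitions. The correspondence with quad-equations is established in Section \ref{sect:quad} and multi-affinity in Section \ref{sect:affine}. Section \ref{sect:exc} treats the exceptional family.

\section{Motivation}
\label{sect:motiv}

\emph{Problem 1. Does every consistent system of corner equations come from quad-equations?}

\noindent
A three-point 2-form on $\bbZ^m$ has the shape
\begin{equation}\label{eq:form}
\cL(\sigma_{ij})=L_i(x,x_i)-L_j(x,x_j)-\Lambda_{ij}(x_i,x_j),\qquad \Lambda_{ij}(u,v)=-\Lambda_{ji}(v,u),
\end{equation}
where subscripts of $x$ denote lattice shifts. Its action over the boundary of an elementary cube contains neither $x$ nor $x_{123}$. The consistency proof in \cite{BPS14} supplies these two fields artificially, by means of quad-equations known in advance. The same paper gives a consistent example which does not come from multi-affine quad-equations of the usual kind, and this suggests a negative answer. We will see that the answer is positive once opposite faces may carry different equations. The two missing fields can always be recovered from the action.
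\medskip

\emph{Problem 2. Is multi-affinity a real restriction in the classification of quad-equations?}

\noindent
The classifications \cite{ABS03,ABS09,Boll} assume multi-affinity, and their methods depend on it. There do exist 3D consistent equations of higher degree \cite{AN}. On the other hand, 3D consistency and the tetrahedron property make sense for arbitrary functions, and they are invariant under arbitrary changes of the individual fields. For three-dimensional equations of octahedron type, a classification at this level of generality was achieved in \cite{ABS12}. We will see that for quad-equations these two properties, together with an independence condition, imply multi-affinity. The proof passes through the variational problem.

\section{Corner equations on an octahedron}
\label{sect:oct}

All considerations are local, near a base point. The fields take values in $\bbK=\bbR$ or $\bbC$, and all functions are $C^\infty$ or holomorphic, respectively. A \emph{point transformation} is an invertible change of each field separately.

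The six fields $x_a$, $a\in\{1,2,3,12,23,13\}$, sit at the vertices of an octahedron. We denote the vertex opposite to $a$ by $\ba$, so that $\bar 1=23$, $\bar 2=13$, $\bar 3=12$. The other four vertices are the \emph{neighbours} of $a$. The eight triangles of the octahedron are of two colours:
\[
\text{black: }\ \{i,j,ij\},\ \{12,23,13\};\qquad \text{white: }\ \{i,ij,ik\},\ \{1,2,3\}.
\]
Each edge lies in one triangle of each colour. Any two triangles of the same colour can be written as $\{a,b,c\}$ and $\{a,\bb,\bc\}$. Throughout, $\{a,b,c\}$ denotes a triangle.

The action of \eqref{eq:form} over the boundary of a cube is a sum over the twelve edges of the octahedron,
\begin{equation}\label{eq:S}
S=\sum_{\{a,b\}}L_{ab}(x_a,x_b).
\end{equation}
By an \emph{action} we mean any function of this form. The twelve legs $L_{ab}$ need not be related to each other, so non-autonomous 2-forms are included. We put $\p_a=\p/\p x_a$ and
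\[
E_a=\p_aS,\qquad H_{ab}=\p_a\p_bS .
\]
The corner equations are $E_a=0$. We have $H_{a\ba}=0$, and for an edge $\{a,b\}$ the function $H_{ab}$ depends on $x_a,x_b$ only.

\begin{definition}\label{def:cons} {\bf (Consistent and regular actions)}
An action is \emph{consistent} if $H_{ab}\ne0$ for all twelve edges, and the corner equations are satisfied on a four-dimensional manifold $M$ through the base point. It is \emph{regular} if, in addition, any four of the six fields are coordinates on $M$.
\end{definition}

\begin{lemma}\label{lem:lin}
Let $S$ be consistent. Then the following holds on $M$.
\begin{enumerate}
\item[(i)] The matrix $H$ has rank 2, and $M$ is the whole solution set near the base point.
\item[(ii)] The four fields complementary to an edge are coordinates on $M$. The four neighbours of $a$ are coordinates if and only if $H_{aa}\neq0$. If $H_{aa}=0$, then the rows $a$ and $\ba$ of $H$ are proportional.
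\item[(iii)] For each triangle,
\begin{equation}\label{eq:minor}
H_{aa}=\frac{H_{ab}H_{ac}}{H_{bc}}+\frac{H_{a\bb}H_{a\bc}}{H_{\bb\bc}} .
\end{equation}
\item[(iv)] If $S$ is regular, then for fixed $a$ the four numbers $r_m=H_{am}/H_{\ba m}$, where $m$ is a neighbour of $a$, are distinct. The product $\rho=r_mr_\bm$ does not depend on $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $TM\subset\ker H$, the rank is at most 2. The minor with rows $a,b$ and columns $\ba,\bb$ equals $-H_{a\bb}H_{b\ba}\ne0$. Hence the rank is 2, $TM=\ker H$, and $M$ is defined by $E_a=E_b=0$.

The matrix $H$ induces a non-degenerate symmetric form on the plane $\bbK^6/\ker H$. Let $e_a$ be the images of the basis vectors, so that $H_{ab}=\langle e_a,e_b\rangle$. All $e_a$ are non-zero, and $e_a^\perp=\bbK e_\ba$. Four fields are coordinates on $M$ if and only if the vectors $e$ at the other two vertices are independent. For an edge $\{a,b\}$ they are, because $e_\ba$ is orthogonal to $e_a$ but not to $e_b$. The vectors $e_a,e_\ba$ are dependent if and only if $H_{aa}=0$. This proves (ii).

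Formula \eqref{eq:minor} is the vanishing of the minor with rows $a,b,\bc$ and columns $a,c,\bb$.

In the regular case $e_a,e_\ba$ is an orthogonal basis, and $r_m$ determines the direction of $e_m$. These directions are distinct. Expanding $\langle e_m,e_\bm\rangle=0$ in this basis gives $r_mr_\bm=-H_{aa}/H_{\ba\ba}$.
\end{proof}

{\bf Remark.} For three-point 2-forms, consistency in \cite{BPS14} means that the system has rank 2 and that any four fields can be prescribed. Then the $e_a$ are pairwise independent, which forces $H_{ab}\neq0$ on all edges. So the notion of \cite{BPS14} is what we call regular, and Definition \ref{def:cons} also admits a degenerate case.

\section{Corner equations and 3D consistent quad-equations}
\label{sect:quad}

\begin{definition} {\bf (Tetrahedral system)}
Consider six equations, one for each face of the cube with the vertices $x,x_i,x_{ij},x_{123}$. Each relates the four fields of its face, and all four of its partial derivatives are non-zero at a common base solution. We call this a \emph{tetrahedral system} if
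\begin{itemize}
\item it is 3D consistent: its solutions form a manifold $\widehat M$ with coordinates $x,x_1,x_2,x_3$;
\item it has the tetrahedron property: in these coordinates $x_{123}$ does not depend on $x$.
\end{itemize}
It is \emph{regular} if any four of the six fields $x_i,x_{ij}$ are coordinates on $\widehat M$.
\end{definition}

\begin{theorem}\label{th:corr}
\begin{enumerate}
\item[(a)] For every consistent action there are two functions $x,x_{123}$ on $M$ which turn $M$ into the solution manifold of a tetrahedral system. They are unique up to point transformations.
\item[(b)] For every tetrahedral system there is a consistent action whose manifold $M$ is the projection of $\widehat M$ along $x,x_{123}$. It is unique up to $S\mapsto C_1S+C_2$ with constants $C_1\neq0$, $C_2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of existence in (a)]
To a triangle $T=\{a,b,c\}$ we attach a 1-form in its three variables,
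\begin{equation}\label{eq:theta}
\theta_T=\frac{dx_a}{H_{bc}}+\frac{dx_b}{H_{ca}}+\frac{dx_c}{H_{ab}} .
\end{equation}
Let $T'=\{a,\bb,\bc\}$. By \eqref{eq:minor}, on $M$ we have
\[
H_{ab}H_{ac}\,\theta_T+H_{a\bb}H_{a\bc}\,\theta_{T'}=dE_a=0 .
\]
So the four forms of one colour are proportional on $M$, and hence so are the 3-forms $\theta_T\wedge d\theta_T$ and $\theta_{T'}\wedge d\theta_{T'}$, with a non-zero factor. The first is a multiple of $dx_a\wedge dx_b\wedge dx_c$, the second a multiple of $dx_a\wedge dx_\bb\wedge dx_\bc$. These two products are linearly independent on $M$: both are non-zero by Lemma \ref{lem:lin}(ii), and multiplication by $dx_\bb$ annihilates only the second. Therefore $\theta_T\wedge d\theta_T=0$.

By the Frobenius theorem, $\theta_T$ is proportional to $dF_T$ for a function $F_T(x_a,x_b,x_c)$, and all three partial derivatives of $F_T$ are non-zero. The four functions of one colour have proportional differentials on $M$, so we can normalize them to coincide there. Define
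\begin{equation}\label{eq:eight}
x=F_T\quad(T\text{ black}),\qquad x_{123}=F_T\quad(T\text{ white}).
\end{equation}
Six of these equations belong to the faces of the cube, and the one for $T=\{1,2,3\}$ is the tetrahedron property. Since $x_1,x_2,x_3,x_{12}$ are coordinates on $M$, so are $x,x_1,x_2,x_3$. A solution of the six face equations is determined by these four values, so there are no other solutions.
\end{proof}

\begin{proof}[Proof of existence in (b)]
\emph{Step 1: the second tetrahedron equation.} The first computation is that of \cite{ABS03,ABS09}. On $\widehat M$ write
\[
dx_{ij}=\alpha_{ij}\,dx+\beta_{ij}\,dx_i+\beta_{ji}\,dx_j,\qquad dx_{123}=\tau_1dx_1+\tau_2dx_2+\tau_3dx_3,
\]
where all $\alpha_{ij}=\alpha_{ji}$ and all $\beta_{ij}$ are non-zero. The face equations at $x_{123}$ give $dx_{123}=u\,dx_i+v\,dx_{ij}+w\,dx_{ik}$ with $uvw\neq0$. Comparing coefficients, we find $\tau_j=v\beta_{ji}\neq0$, $\tau_k=w\beta_{ki}$ and $v\alpha_{ij}+w\alpha_{ik}=0$. Hence $\tau_j\alpha_{ij}/\beta_{ji}=-\tau_k\alpha_{ik}/\beta_{ki}$. The product of these relations over the cyclic permutations yields
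\[
\beta_{12}\beta_{23}\beta_{31}+\beta_{21}\beta_{32}\beta_{13}=0 .
\]
Thus $dx_{12},dx_{23},dx_{13}$ are dependent modulo $dx$, while any two of them are independent modulo $dx$. The three forms themselves are independent, because together with $dx_{123}$ they span all $dx_i$ and $dx$. So $x$ is a function of $x_{12},x_{23},x_{13}$ with non-zero partial derivatives.

We now have all eight relations \eqref{eq:eight}, each $F_T$ has non-zero partial derivatives, and the three fields of each triangle are independent on $\widehat M$.

\emph{Step 2: four-leg forms.} This step is a differential version of the theorem on generalized associativity \cite{ABH}. Fix $a$. By \eqref{eq:eight}, the five fields at $a$ and its neighbours determine all the others. So $\widehat M$ projects diffeomorphically onto a hypersurface $M_a\subset\bbK^5$, which is defined by either of the equations
\begin{equation}\label{eq:two}
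F_{\{a,b,c\}}=F_{\{a,\bb,\bc\}},\qquad F_{\{a,b,\bc\}}=F_{\{a,\bb,c\}} .
\end{equation}
Regard $x_a$ as a parameter and write $M_a$ as $x_\bb=W(x_b,x_c,x_\bc)$. The first equation shows that $\phi=\p_cW/\p_bW$ does not depend on $x_\bc$. The second shows that $\chi=\p_\bc W/\p_bW$ does not depend on $x_c$. The vector fields $\p_c-\phi\p_b$ and $\p_\bc-\chi\p_b$ annihilate $W$, and so does their commutator $(\phi\,\p_b\chi-\chi\,\p_b\phi)\p_b$. Since $\p_bW\neq0$, we get $\p_b\phi/\phi=\p_b\chi/\chi$, and this function depends on neither $x_c$ nor $x_\bc$. Hence $\phi=G_c(x_c)/G_b(x_b)$ and $\chi=G_\bc(x_\bc)/G_b(x_b)$, so that $W$ is a function of the sum of the primitives of $G_b,G_c,G_\bc$. Inverting this function, we obtain an equation for $M_a$ of the form
\begin{equation}\label{eq:4leg}
\sum_m\psi_{am}(x_a,x_m)=0,\qquad G_{am}:=\p_m\psi_{am}\ne0,
\end{equation}
with the sum over the neighbours of $a$.

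\emph{Step 3: the action.} Comparison of \eqref{eq:two} with \eqref{eq:4leg} gives
\begin{equation}\label{eq:ratio}
\p_bF_T/\p_cF_T=G_{ab}/G_{ac},\qquad T=\{a,b,c\},
\end{equation}
identically in $x_a,x_b,x_c$. Put $k_{ab}=G_{ab}/G_{ba}$. The product of the three relations \eqref{eq:ratio} for one triangle is $k_{ab}k_{bc}k_{ca}=1$. Therefore $\p_ak_{ab}/k_{ab}=\p_ak_{ac}/k_{ac}$. This function depends on $x_a$ only, and it is the same for all four neighbours of $a$. Multiplying each equation \eqref{eq:4leg} by a suitable function of $x_a$, we make all $k_{ab}$ constant. They then form a multiplicative 1-cocycle on the boundary of the octahedron, which is simply connected. So further constant factors make all $k_{ab}=1$.

Now the form $\sum_a\big(\sum_m\psi_{am}\big)dx_a$ is closed, and we let $S$ be its primitive. We have $\p_a\p_\ba S=0$ and $\p_a\p_bS=G_{ab}(x_a,x_b)\neq0$, so $S$ has the form \eqref{eq:S}. Its corner equations are \eqref{eq:4leg}, and they hold on the projection of $\widehat M$.
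\end{proof}

\begin{proof}[Proof of uniqueness]
For any consistent action, $E_a=0$ defines the projection $M_a$ of $M$. So \eqref{eq:ratio} holds with $H$ in place of $G$ for every tetrahedral system over $M$. This says that $dF_T$ is proportional to $\theta_T$, which proves uniqueness in (a).

If $S$ and $\widetilde S$ have the same manifold $M$, then for the same reason $\widetilde H_{ab}/H_{ab}=\widetilde H_{bc}/H_{bc}=\widetilde H_{ca}/H_{ca}$ on each triangle. This ratio depends on none of the three variables, so it is one constant $C_1$ for all edges. Then $\widetilde S-C_1S$ is a sum of functions of one variable whose derivatives vanish on $M$. Hence it is constant.
\end{proof}

Part (b) contains the consistency statement of \cite{BPS14} as the case of the ABS list. Part (a) answers Problem 1.
\medskip

{\bf Example.} In the example of \cite[Section 5]{BPS14}, the corner equation at $X_i=e^{x_i}$ says that the left-hand side of
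\[
(\alpha_jX_i-X_{ij})\,\frac{\alpha_iX_i-\alpha_jX_j}{\alpha_jX_i-\alpha_iX_j}=\alpha_iX_i-X
\]
is unchanged under $j\to k$. The corner equation at $X_{ij}$ says that the left-hand side of
\[
\frac{\alpha_jX_i-X_{ij}}{X_i}\cdot\frac{\alpha_jX_{ij}-\alpha_kX_{ik}}{\alpha_kX_{ij}-\alpha_jX_{ik}}=\alpha_k-\frac{X_{ij}}{X_{123}}
\]
is unchanged under $i\leftrightarrow j$. Take these two formulas as definitions of $X$ and $X_{123}$. After clearing denominators and renaming the indices in the first one, they become
\begin{align*}
X(\alpha_kX_j-\alpha_jX_k)-X_{jk}(\alpha_jX_j-\alpha_kX_k)+(\alpha_j^2-\alpha_k^2)X_jX_k&=0,\\
X_i(\alpha_kX_{ij}-\alpha_jX_{ik})-X_{123}(\alpha_jX_{ij}-\alpha_kX_{ik})+(\alpha_j^2-\alpha_k^2)X_iX_{123}&=0 .
\end{align*}
Both are multi-affine and skew-symmetric in $j,k$. The second differs from the shift of the first in its last term. This is why there is no conflict with the non-existence result of \cite{BPS14}, whose proof requires the same equation on opposite faces.

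\section{Regular systems are multi-affine}
\label{sect:affine}

For ABS equations and their asymmetric relatives, the mixed derivatives of the legs are known to be reciprocals of biquadratics \cite{BS10,BoS}. We now derive this from consistency alone. The task is to find the right coordinate for each field, and the tool is the Schwarzian derivative $\{\cdot,\cdot\}$.

For a non-vanishing 1-form $H(u)\,du$ put
\[
\cD(H)=2\Big\{\int H\,du,\ u\Big\}=2\frac{H''}{H}-3\Big(\frac{H'}{H}\Big)^2 .
\]
We write $\cD_m$ when the variable is $x_m$. We use three standard facts.
\begin{enumerate}
\item[(S1)] For a constant $\kappa$, the expression $P=\cD(H)-\kappa H^2$ transforms under $u=u(v)$ as $P\mapsto u'^2P+2\{u,v\}$. So there is a coordinate in which $P=0$, and the difference of two such expressions transforms as a quadratic differential.
\item[(S2)] If $h=1/H$, then $\cD(H)/H^2=h'^2-2hh''$. This equals a constant $\kappa$ if and only if $h$ is a polynomial of degree at most 2 with discriminant $\kappa$.
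\item[(S3)] A map $u\mapsto v$ with $H\,du=\pm\widetilde H\,dv$ is a M\"obius transformation if and only if $\cD(H)/H^2=\cD(\widetilde H)/\widetilde H^2$ at corresponding points.
\end{enumerate}

In the next lemma we fix two opposite fields. The other four then define a 4-web on a surface, and this web has the three abelian relations \eqref{eq:ab12}, \eqref{eq:ab3}. The computation is guided by Lie's theorem that planar 4-webs of rank three are algebraic (see \cite{PP}), but it does not use that theorem.

\begin{lemma}\label{lem:web}
Let $S$ be regular, and fix a pair $a,\ba$. There are unique functions $\kappa_a,\kappa_\ba$ of $(x_a,x_\ba)$ such that, for all four neighbours $m$,
\begin{equation}\label{eq:P}
\cD_m(H_{am})-\kappa_aH_{am}^2=\cD_m(H_{\ba m})-\kappa_\ba H_{\ba m}^2=:P^a_m=P_m^\ba .
\end{equation}
Moreover, for each triangle $\{a,b,c\}$ we have on $M$
\begin{equation}\label{eq:transfer}
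\frac{\cD_c(H_{bc})-P_c^a}{H_{bc}^2}=\frac{\cD_\bc(H_{b\bc})-P_\bc^a}{H_{b\bc}^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z\subset M$ be a surface on which $x_a,x_\ba$ are constant. All differentials below are taken along $Z$. Put $\omega_m=H_{\ba m}\,dx_m$. The equations $dE_\ba=dE_a=0$ read
\begin{equation}\label{eq:ab12}
\sum_m\omega_m=0,\qquad\sum_mr_m\omega_m=0 .
\end{equation}
As the $r_m$ are distinct and $\dim Z=2$, these relations generate all linear relations among the $\omega_m$. Let $\Pi(r)=\prod_m(r-r_m)$. Since $\sum_mr_m^k/\Pi'(r_m)=0$ for $k=0,1,2$, there is a coframe $\eta,\zeta$ on $Z$ with
\begin{equation}\label{eq:coframe}
\omega_m=\frac{r_m\eta+\zeta}{\Pi'(r_m)} .
\end{equation}
Put $\epsilon_b=\epsilon_\bb=1$, $\epsilon_c=\epsilon_\bc=-1$ and $\Sigma=\sum_m\epsilon_mr_m$. From $r_br_\bb=r_cr_\bc=\rho$ we get
\begin{equation}\label{eq:Pi}
\Pi'(r_m)=\epsilon_m\Sigma\,r_m(r_m-r_\bm)=\epsilon_m\Sigma\,(r_m^2-\rho).
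\end{equation}

\emph{Proof of \eqref{eq:P}.} Define $s_m$ and $s_m'$ by $dr_m=r_ms_m\omega_m$ and $ds_m=s_m'\omega_m$. Like $r_m$, they are functions of $x_a,x_\ba,x_m$. The logarithmic differential of $r_br_\bb=r_cr_\bc$ is
\begin{equation}\label{eq:ab3}
\sum_m\epsilon_ms_m\omega_m=0 .
\end{equation}
This must be a combination of \eqref{eq:ab12}, so there are functions $A,B$ on $M$ with
\begin{equation}\label{eq:AB}
\epsilon_ms_m=Ar_m+B .
\end{equation}
Differentiating, we find
\begin{equation}\label{eq:dAB}
(\epsilon_ms_m'-Ar_ms_m)\,\omega_m=r_m\,dA+dB .
\end{equation}
So the quadratic polynomial $(r\,dA+dB)\wedge(r\eta+\zeta)$ in $r$ has four distinct roots and vanishes identically. This means that $dA=\sigma\eta$ and $dB=\sigma\zeta$ for one function $\sigma$. Put $C=\sigma\Sigma$. By \eqref{eq:coframe}, \eqref{eq:Pi} and \eqref{eq:AB}, equation \eqref{eq:dAB} becomes $s_m'=Ar_m(Ar_m+B)+C(r_m^2-\rho)$. Therefore
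\begin{equation}\label{eq:kappa}
2s_m'-s_m^2=\kappa_ar_m^2-\kappa_\ba,\qquad\text{where}\quad \kappa_a=A^2+2C,\quad\kappa_\ba=B^2+2C\rho .
\end{equation}
Differentiate \eqref{eq:kappa} and take the exterior product with $\omega_m$. We find that the cubic polynomial $(r^2d\kappa_a-d\kappa_\ba)\wedge(r\eta+\zeta)$ has the four roots $r_m$. All its coefficients vanish, so $d\kappa_a=d\kappa_\ba=0$ along $Z$. Thus $\kappa_a,\kappa_\ba$ depend on $x_a,x_\ba$ only.

In the coordinate $x_m$ for which $H_{\ba m}=1$, one checks at once that
\[
\cD_m(H_{am})-\cD_m(H_{\ba m})=(2s_m'-s_m^2)H_{\ba m}^2 .
\]
By (S1) this holds in every coordinate, so \eqref{eq:kappa} is \eqref{eq:P}. Uniqueness follows because the four numbers $r_m^2$ are not all equal.

\emph{Proof of \eqref{eq:transfer}.} Keep $Z$ fixed. Both sides of \eqref{eq:transfer} are independent of the choice of the coordinates $x_c,x_\bc$, so we choose these with $P_c^a=P_\bc^a=0$. By (S2), for $m=c,\bc$ the functions $h_m=1/H_{am}$ and $\bar h_m=1/H_{\ba m}$ are polynomials in $x_m$ of degree at most 2, with discriminants $\kappa_a$ and $\kappa_\ba$. Hence the discriminant of $\bar h_m-\lambda h_m$ has the form
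\[
\kappa_a\lambda^2+\mu_m\lambda+\kappa_\ba .
\]
At a given point of $Z$ take $\lambda=r_m=\bar h_m/h_m$. Then $\bar h_m-\lambda h_m$ vanishes at this point, so its discriminant is $(\bar h_m'-r_mh_m')^2=s_m^2$. With \eqref{eq:AB} and \eqref{eq:kappa} this gives $\mu_m=2AB-2C(r_m+r_\bm)$. In particular, $\mu_c=\mu_\bc$.

Now consider a curve in $Z$ on which $x_b$ is constant. On it $r_b$ is constant and $\zeta=-r_b\eta$. For $m=c,\bc$, formulas \eqref{eq:coframe} and \eqref{eq:Pi} give
\[
\frac{dx_m}{\bar h_m-r_bh_m}=\frac{r_m\omega_m}{r_m-r_b}=\frac{r_m\eta}{\Pi'(r_m)}=-\frac{\eta}{\Sigma\,(r_m-r_\bm)} .
\]
The right-hand side changes sign under $c\leftrightarrow\bc$, and the two denominators on the left have equal discriminants. By (S2) and (S3), the map $x_c\mapsto x_\bc$ defined by the curve is a M\"obius transformation. Along the same curve, $dE_b=0$ reads $H_{bc}\,dx_c=-H_{b\bc}\,dx_\bc$. A second application of (S3) gives \eqref{eq:transfer}.
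\end{proof}

At each vertex $c$ we now have two expressions $P_c^a$ and $P_c^b$, which may still depend on other fields. We show that they coincide and that they depend on $x_c$ alone.

\begin{proposition}\label{prop:biq}
Let $S$ be regular. After a point transformation, $h_{ab}=1/H_{ab}$ is, for every edge, a polynomial of degree at most 2 in each of its two variables. For each vertex $a$, the four polynomials $h_{am}$ have the same discriminant $\kappa_a(x_a)$ with respect to $x_m$.
\end{proposition}
\begin{proof}
Put $\delta_m=P_m^b-P_m^a$ for $m=c,\bc$. By \eqref{eq:P} for the pair $b,\bb$, we have $\cD_m(H_{bm})=P_m^b+\kappa_bH_{bm}^2$. So \eqref{eq:transfer} turns into
\[
\delta_c=\delta_\bc\,(H_{cb}/H_{\bc b})^2 .
\]
The same relation holds with $b$ replaced by $\bb$ and, on exchanging the roles of the two pairs, by $a$ or $\ba$. The four ratios are distinct by Lemma \ref{lem:lin}(iv), so their squares are not all equal. Hence $\delta_c=\delta_\bc=0$, that is, $P_c^a=P_c^b$ on $M$.

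Take a non-zero vector $v\in TM$ with $v_c=v_b=v_\bb=0$. It cannot be supported at $\bc$ alone. So $dE_c(v)=0$ shows that, after scaling, $v_a=H_{\ba c}$ and $v_\ba=-H_{ac}$. The function $P_c^b$ depends on $x_c,x_b,x_\bb$ only, so $dP_c^a(v)=dP_c^b(v)=0$. The two expressions in \eqref{eq:P} give
\begin{equation}\label{eq:dP}
\p_aP_c^a=-(\p_a\kappa_\ba)H_{\ba c}^2,\qquad\p_\ba P_c^a=-(\p_\ba\kappa_a)H_{ac}^2 .
\end{equation}
Therefore $\p_a\kappa_\ba=r_c^3\,\p_\ba\kappa_a$. This holds for each of the four neighbours $c$ of $a$, and four distinct numbers cannot have the same cube. Hence $\p_\ba\kappa_a=\p_a\kappa_\ba=0$.

Thus $\kappa_a$ depends on $x_a$ only and, by \eqref{eq:dP}, $P_c^a=P_c^b$ depends on $x_c$ only. At each vertex choose a coordinate in which this function vanishes. The claim now follows from \eqref{eq:P} and (S2).
\end{proof}

For a multi-affine polynomial $Q$ in $x_a,x_b,u,v$, its \emph{biquadratic} in $x_a,x_b$ is $Q_uQ_v-QQ_{uv}$.

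\begin{theorem}\label{th:affine}
Let $S$ be regular, and choose the coordinates as in Proposition \ref{prop:biq}. After point transformations of $x$ and $x_{123}$, each of the eight equations \eqref{eq:eight} is given by an irreducible multi-affine polynomial. For each edge, $h_{ab}=1/H_{ab}$ is a constant multiple of the biquadratic of either equation containing $x_a$ and $x_b$.
\end{theorem}
\begin{proof}
We treat the black triangles; the white ones are handled in the same way. Write $E_a=\sum_m\psi_{am}(x_a,x_m)$, so that $\p_m\psi_{am}=H_{am}$. Let $T=\{a,b,c\}$ and $T'=\{a,\bb,\bc\}$ be the black triangles at $a$. Since $dF_T$ is proportional to $\theta_T$, and $F_T=F_{T'}$ on $M$, there is a function $g(u;x_a)$ with
\[
F_T=g(\psi_{ab}+\psi_{ac};x_a),\qquad F_{T'}=g(-\psi_{a\bb}-\psi_{a\bc};x_a).
\]
Let $F$ be either of these functions, and let $m\ne a$ be a vertex of its triangle. The chain rule for the Schwarzian derivative and $\cD_m(H_{am})=\kappa_aH_{am}^2$ give
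\[
\frac{\{F,x_m\}}{(\p_mF)^2}=\frac{2\{g,u\}+\kappa_a(x_a)}{2g_u^2}=:J_a .
\]
On $M$, the quantity $J_a$ is a function of $x_a$ and $x=g(u;x_a)$. Taking $F=F_T$ and $m=c$, we see that $J_a=J_b$. Every edge lies in a black triangle, so all $J_a$ are equal to one function $J$. Since $x,x_a,x_b$ are independent, $J$ depends on $x$ only. Replace $x$ by a solution $\widetilde x$ of $\{\widetilde x,x\}=-J(x)$. Then $\{F_T,x_m\}=0$ for every black $T$ and every $m\in T$. In other words, $F_T$ is a M\"obius function of each variable separately.

Such a function is rational. Indeed, by invariance of the cross-ratio it is a rational expression in its first variable and in its values at three fixed values of that variable, and one concludes by induction. Write $F_T=p/q$ in lowest terms. For generic values of two variables, $p$ and $q$ remain coprime and keep their degrees in the third one. So $p$ and $q$ are multi-affine, and $Q=qx-p$ is irreducible and multi-affine.

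The biquadratic of $Q$ in $x_a,x_b$ is $\hat h_{ab}=-q^2\,\p_cF_T$. Since $dF_T$ is proportional to $\theta_T$, we have $\hat h_{ab}/h_{ab}=\hat h_{bc}/h_{bc}=\hat h_{ca}/h_{ca}$. This ratio depends on none of the three variables.
\end{proof}

In particular, by \eqref{eq:two} each corner equation is equivalent to a polynomial one, of degree at most 2 in its central field and affine in the other four. Combining Theorem \ref{th:affine} with Theorem \ref{th:corr}(b), we obtain the answer to Problem 2, in which the action no longer appears.

\begin{corollary}\label{cor:quad}
Every regular tetrahedral system of smooth or holomorphic quad-equations is related by a point transformation to a system of multi-affine quad-equations.
\end{corollary}

Now let $\bbK=\bbC$. A biquadratic is \emph{non-degenerate} if none of its M\"obius transforms has a factor depending on one variable only \cite{ABS09}. We use two published results.
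\begin{itemize}
\item For an irreducible multi-affine polynomial in four variables, the biquadratics of two opposite edges are both degenerate or both non-degenerate \cite[Lemma 2.1]{Boll}.
\item A 3D consistent system of six multi-affine equations, all of whose edge biquadratics are non-degenerate, is equivalent under M\"obius transformations of the fields to one of the ABS systems Q1, Q2, Q3, Q4 \cite[Theorem 4]{ABS09}.
\end{itemize}

\begin{corollary}\label{cor:Q}
Let $S$ be regular and holomorphic. Suppose that the six biquadratics $h_{ab}$ with $\{a,b\}=\{i,ij\}$ are non-degenerate. Then, up to a point transformation, $S$ is the action which Theorem \ref{th:corr}(b) attaches to one of the systems Q1, Q2, Q3, Q4.
\end{corollary}
\begin{proof}
In each face of the cube, two edges are of the form $(x_i,x_{ij})$, and the other two are opposite to these. By Theorem \ref{th:affine} and the first result above, all edge biquadratics are non-degenerate. The second result and the uniqueness in Theorem \ref{th:corr}(b) complete the proof.
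\end{proof}

The other multi-affine systems with the tetrahedron property are listed in \cite[Section 3]{Boll}. By Theorem \ref{th:affine}, that list accounts for the remaining regular holomorphic actions.

\section{Consistent systems not corresponding to multi-affine quad-equations}
\label{sect:exc}

By Lemma \ref{lem:lin}(ii), regularity fails exactly where some $H_{aa}$ vanishes. It remains to treat the case where this happens identically.

\begin{theorem}\label{th:exc}
Let $S$ be consistent, with $H_{aa}\equiv0$ on $M$. Then, up to a point transformation and an additive constant, $S$ equals
\begin{equation}\label{eq:exc}
\begin{split}
S_0={}&(x_a+x_\ba)(x_b+x_\bb+x_c+x_\bc)\\
&+f(x_b+x_c)-f(-x_\bb-x_\bc)+g(x_b+x_\bc)-g(-x_\bb-x_c).
\end{split}
\end{equation}
Conversely, $S_0$ is consistent for arbitrary functions $f,g$ with $f''\neq0$, $g''\ne0$.
\end{theorem}
\begin{proof}
Let $m$ run over the neighbours of $a$, and put $Y=\{\sum_mx_m=0\}\subset\bbK^4$. The corner equations of $S_0$ at $a$ and $\ba$ both define $Y$. On $Y$, all four derivatives $\p_mS_0$ are equal to
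\begin{equation}\label{eq:common}
x_a+x_\ba+f'(x_b+x_c)+g'(x_b+x_\bc).
\end{equation}
This proves the converse statement.

Now let $H_{aa}\equiv0$ on $M$. Then $\p_a$ is tangent to the hypersurface $M_a=\{E_a=0\}$, so this hypersurface is a cylinder in the direction of $x_a$. For a fixed value of $x_a$, take the four summands of $E_a$ as new coordinates $x_m$. Then $M_a$ is the cylinder over $Y$, and so the four functions $H_{am}$ coincide on $M$. By Lemma \ref{lem:lin}(ii), the same is true of the four functions $H_{\ba m}$. The fields of a triangle are independent on $M$, so these common values depend only on $x_a$ and only on $x_\ba$, respectively. Changing these two coordinates, we achieve $H_{am}=H_{\ba m}=1$.

Equation \eqref{eq:minor} now gives $H_{bc}=-H_{\bb\bc}$ on $Y$. The vector field $\p_b-\p_c$ is tangent to $Y$ and annihilates the right-hand side. Hence $H_{bc}=f''(x_b+x_c)$ and $H_{\bb\bc}=-f''(-x_\bb-x_\bc)$ for some function $f$. In the same way, $H_{b\bc}=g''(x_b+x_\bc)$ and $H_{\bb c}=-g''(-x_\bb-x_c)$.

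Thus $S-S_0$ is a sum of functions $V_d(x_d)$ of one variable. The corner equations at $a$ and $\ba$ give $V_a'=V_\ba'=0$. By \eqref{eq:common}, the other four corner equations show that the four functions $V_m'(x_m)$ coincide on $Y$. So they are equal to one constant, which is removed by a shift of $x_a$.
\end{proof}

{\bf Remark.} Regularity cannot be omitted from Corollary \ref{cor:quad}. By \eqref{eq:theta}, the action \eqref{eq:exc} leads to the quad-equation
\[
y=x_a+\varphi(x_b+x_c),\qquad\varphi=f',
\]
where $y$ is $x$ or $x_{123}$. Suppose that it becomes multi-affine in some new coordinates. Let $K_y,K_a,K_b,K_c$ be the Schwarzian derivatives of the new coordinates with respect to the old ones. The maps $x_b\mapsto x_c={\rm const}-x_b$ and $x_a\mapsto y=x_a+{\rm const}$ are M\"obius transformations in the new coordinates. Hence $K_b(x_b)=K_c(x_c)$ and $K_a(x_a)=K_y(y)$ identically, and all four functions are constant. The map $x_b\mapsto y$ must be a M\"obius transformation as well, which gives $\{\varphi,u\}+K_y\varphi'^2=K_b$. This fails, for instance, for $\varphi(u)=u^3$ near $u=1$.
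\medskip

On an open dense subset of $M$, each $H_{aa}$ is locally either non-zero or identically zero. Theorems \ref{th:corr}, \ref{th:affine} and \ref{th:exc} therefore combine to the following classification.

\begin{corollary}\label{cor:class}
Let $S$ be a consistent action. Near each point of an open dense subset of $M$, and up to a point transformation and an additive constant, $S$ is
\begin{itemize}
\item either the action attached to a 3D consistent system of multi-affine quad-equations with the tetrahedron property,
\item or a member of the family \eqref{eq:exc}.
\end{itemize}
The first case holds at every point where $S$ is regular. All actions of these two kinds are consistent.
\end{corollary}

\section{Conclusions}

For three-point 2-forms, consistency of the corner equations and 3D consistency of quad-equations with the tetrahedron property are two descriptions of the same object. In the regular case, which is the one considered in \cite{BPS14}, this object is necessarily algebraic.

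Our results concern one cube, as does the definition of consistency, and they leave three questions open. First, we have not listed the ways in which such cubes fit together to a translation invariant 2-form on $\bbZ^m$. The example of Section \ref{sect:quad} shows that the hidden quad-equations need not be translation invariant even if the 2-form is. Second, we add nothing to the closure relation. The action is constant on $M$, but the corner equations do not determine this constant, and for the ABS 2-forms its value depends on the choice of branches \cite{RV}. Third, 2-forms depending on all four vertices of a square are not covered, because our arguments rely on the decomposition \eqref{eq:S} of the action into legs.

\end{document}
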